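\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\LL}{{\mathcal{L}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{\textbf{Star points on smooth hypersurfaces\\ by linear algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\footnotesize \emph{\textbf{Abstract.---} We give elementary proofs of two theorems of Cools and Coppens on star points. Their description of the hypersurfaces with prescribed star points is read off from one direct sum decomposition. The finiteness of the set of star points on a smooth hypersurface of degree at least three is deduced from a relation between the polars of two such points. This proof also gives an explicit bound for the number of star points.\\ \\
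\indent \textbf{MSC.---} 14J70, 14N15, 14N20}}

\section{Introduction}

In \cite{CC1}, Cools and Coppens studied the points $P$ of a smooth hypersurface $X\subset\PP^N$ of degree $d\geq 3$ at which the tangent hyperplane cuts out a cone with vertex $P$. They called them star points. The classical examples are the total inflection points of a plane curve and the Eckardt points of a cubic surface.

We reprove two central results of that paper, both in full generality. The first is the configuration theorem \cite[Theorem 2.10]{CC1}, on which its study of configuration spaces is built. It gives the dimension of the linear system of hypersurfaces with $e$ prescribed star points, tangent hyperplanes and cones, the smoothness of a general member for $e\leq d$, and a criterion for adding one more star point. The original proof is an induction on $e$ in which the different assertions feed into each other. We keep two of its ingredients, namely an observation on cones (Lemma \ref{lem cone}) and Bertini's Theorem. The observation turns out to determine the whole linear system at once, so that no induction is needed.

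The second is the finiteness theorem \cite[Theorem 4.2]{CC1}: the number of star points on $X$ is finite. Our proof runs as follows. The polar of a star point $P=[p]$ is the product of an equation of the tangent hyperplane and a form $G_p$ of degree $d-2$. Euler's formula and the product rule show that two star points $P=[p]$ and $Q=[q]$ satisfy
\begin{equation}\label{eq key}
G_p(q)^2\,G_q(p)-G_p(q)=
\begin{cases} d(d-1)(d-2) & \text{if } p=q,\\ 0 & \text{if } P\neq Q.\end{cases}
\end{equation}
So the star points give linearly independent polynomials of bounded degree, and there can only be finitely many of them.\\

The proof of finiteness in \cite{CC1} shows that the star points form a closed set and then deforms lines of $X$ along a hypothetical curve of star points. The shortest alternative known to us is a standard argument with the Gauss map (for cubics, compare \cite{CS}). The second fundamental form, which is the differential of the Gauss map, vanishes at a star point. If there were infinitely many star points, it would vanish along a curve. In characteristic zero the Gauss map would contract this curve, whereas the Gauss map of $X$ is finite. The proof given here needs none of these geometric steps. It looks at only two points at a time, and the only fact from algebraic geometry in it is that a form of positive degree has a zero on every line. It also produces a numerical bound, and it is valid in every characteristic not dividing $d(d-1)(d-2)$.

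Some of the ideas have earlier sources. That the polar of a star point contains the tangent hyperplane is classical; see \cite[Lemma 2.12]{CC1}. For $d=3$, the map $x\mapsto x-G_p(x)p$ is the well-known reflection attached to an Eckardt point, and \eqref{eq key} corresponds to the fact that the product of two different such reflections has order two or three (see \cite{DD} for surfaces). Our point is that the relation holds in every degree and needs no automorphisms. Bounding a set by means of linearly independent polynomials is a method from combinatorics, used for instance by Koornwinder \cite{Koo} for systems of lines.\\

Section \ref{section conf} contains the definitions and the configuration theorem (Theorem \ref{theo conf}). Section \ref{section number}, which uses only Notation \ref{not forms} and Definition \ref{def star}, contains the finiteness theorem (Theorem \ref{theo finite}). In Section \ref{section singular}, we note that the same argument recovers the description of the star points of a singular hypersurface found in \cite{CC2} (Corollary \ref{cor singular}).

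\section{Definitions and configurations of star points}\label{section conf}

The ground field is $\CC$, and $N\geq 2$ and $d\geq 3$ throughout.

\begin{notation}\label{not forms}
Let $V_k$ be the space of forms of degree $k$ on $\PP^N$ and let $V_{\Pi,k}$ be the corresponding space for a hyperplane $\Pi$. Their dimensions are $\binom{k+N}{N}$ and $\binom{k+N-1}{N-1}$. For $k<0$, both the spaces and these symbols are taken to be zero. The zero scheme of a form $s$ is $Z(s)$. Vectors in $\CC^{N+1}$ representing points $P,Q,\ldots$ are written $p,q,\ldots$, and we use the same letter for a linear subspace of $\PP^N$ and for the underlying vector space.
\end{notation}

\begin{definition}\label{def star}
Let $P$ be a point of a hyperplane $\Pi$. A hypersurface $C=Z(h)$ of degree $d$ in $\Pi$ is a \textit{cone with vertex $P$} if
\begin{equation}\label{eq cone}
h(x+tp)=h(x)\qquad\text{for all } x\in\Pi,\ t\in\CC.
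\end{equation}
In coordinates with $P=(1:0:\ldots:0)$, this says that $X_0$ does not occur in $h$, i.e. that $C$ has multiplicity $d$ at $P$. A smooth point $P$ of a hypersurface $X$ of degree $d$, with tangent hyperplane $T_P(X)$, is a \textit{star point} if $X\cap T_P(X)$ is a cone with vertex $P$.
\end{definition}

\begin{definition}\label{def suited}
A \textit{good $P$-cone} is a cone with vertex $P$ that is smooth away from $P$. Let $\LL$ be a set of $e\geq 1$ triples $(\Pi_i,P_i,C_i)$, where $C_i$ is a good $P_i$-cone of degree $d$ in the hyperplane $\Pi_i$. Let $V_d(\LL)$ be the space of all $s\in V_d$ with $C_i\subset Z(s)$ for all $i$. In other words, each $s|_{\Pi_i}$ is either zero or an equation of $C_i$. We call $\LL$ \textit{suited} (for degree $d$) if there is an $F\in V_d(\LL)$ with $F|_{\Pi_i}\neq 0$ for some $i$.

For a hyperplane $\Pi$, let $V_{\Pi,d}(\LL)\subset V_{\Pi,d}$ be the space of restrictions to $\Pi$ of the elements of $V_d(\LL)$. The linear systems associated to $V_d(\LL)$ and $V_{\Pi,d}(\LL)$ are denoted by $\PP_d(\LL)$ and $\PP_{\Pi,d}(\LL)$.
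\end{definition}

\begin{lemma}\label{lem cone}
Let $s\in V_d(\LL)$ and let $\Pi$ be a hyperplane with $P_i\notin\Pi$. If $s$ vanishes on $\Pi\cap\Pi_i$, then $s$ vanishes on $\Pi_i$.
\end{lemma}

\begin{proof}
Every vector of $\Pi_i$ has the form $x+tp_i$ with $x\in\Pi\cap\Pi_i$, and $s(x+tp_i)=s(x)$ by \eqref{eq cone}.
\end{proof}

\begin{remark}\label{rem all}
Suppose that $P_i\notin\Pi_j$ for all $i\neq j$. By the lemma, an element of $V_d(\LL)$ vanishing on one of the hyperplanes $\Pi_j$ vanishes on all of them. So the form $F$ in Definition \ref{def suited} satisfies $Z(F)\cap\Pi_i=C_i$ for every $i$.
\end{remark}

\begin{theorem}\label{theo conf}
Let $\LL$ be suited, with $P_i\notin\Pi_j$ for $i\neq j$, and let $\Pi$ be a hyperplane containing none of the points $P_i$.
\begin{enumerate}
\item[(i)] The system $\PP_d(\LL)$ has dimension $\binom{d-e+N}{N}$. If $e\leq d$, its general member is smooth.
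\item[(ii)] The system $\PP_{\Pi,d}(\LL)$ has dimension $\binom{d-e+N-1}{N-1}$. If $e\leq d$, it contains $(\Pi\cap\Pi_1)+\ldots+(\Pi\cap\Pi_e)+\PP(V_{\Pi,d-e})$.
\item[(iii)] Let $P\in\Pi$ and let $C\subset\Pi$ be a good $P$-cone of degree $d$. The set $\LL'=\LL\cup\{(\Pi,P,C)\}$ is suited precisely when $C\in\PP_{\Pi,d}(\LL)$.
\end{enumerate}
In particular, both systems have dimension $0$ if $e>d$.
\end{theorem}

\begin{proof}
Take $F$ as in Definition \ref{def suited} and let $\pi$ be the product of linear equations of the distinct hyperplanes $\Pi_1,\ldots,\Pi_e$. Given $s\in V_d(\LL)$, choose $c\in\CC$ such that $s-cF$ vanishes on $\Pi_1$. By Remark \ref{rem all} this is possible, and $s-cF$ then vanishes on every $\Pi_i$, so it is divisible by $\pi$. Conversely, $\pi V_{d-e}$ lies in $V_d(\LL)$, and it does not contain $F$. Hence
\begin{equation}\label{eq sum}
V_d(\LL)=\CC F\oplus\pi V_{d-e}.
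\end{equation}
On $\Pi\cap\Pi_1$ the form $\pi$ vanishes identically, but $F$ does not (Lemma \ref{lem cone}). So $F|_\Pi\neq 0$ and the sum stays direct after restriction to $\Pi$:
\[
V_{\Pi,d}(\LL)=\CC F|_\Pi\oplus\pi|_\Pi\, V_{\Pi,d-e}.
\]
As $\pi|_\Pi\neq 0$, these two formulas give the dimension in (i) and all of (ii).

By Lemma \ref{lem cone}, an element of $V_d(\LL')$ vanishing on $\Pi$ also vanishes on every $\Pi_i$. So $\LL'$ is suited if and only if some $s\in V_d(\LL')$ is nonzero on $\Pi$, that is, if and only if some $s\in V_d(\LL)$ restricts to an equation of $C$. This is (iii).

Finally, let $e\leq d$ and let $X=Z(F+\pi g)$ with $g\in V_{d-e}$ general. By Bertini's Theorem, a general member of a linear system on $\PP^N$ is smooth away from the base locus. By \eqref{eq sum}, our base locus lies in $\Pi_1\cup\ldots\cup\Pi_e$. At a point of $X\cap\Pi_i=C_i$ other than $P_i$, the hypersurface $X$ is smooth because its hyperplane section $C_i$ is. At $p_i$, the gradient of $F+\pi g$ is $\nabla F(p_i)+g(p_i)\nabla\pi(p_i)$. Exactly one factor of $\pi$ vanishes at $p_i$, so $\nabla\pi(p_i)\neq 0$, and the gradient is zero for at most one value of $g(p_i)$. Thus $X$ is smooth at $P_i$ as well.
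\end{proof}

\section{The number of star points}\label{section number}

Let $X=Z(F)\subset\PP^N$ be a hypersurface of degree $d$. Smoothness of $X$ enters only through the following lemma.

\begin{lemma}\label{lem distinct}
If $X$ is smooth, then different star points have different tangent hyperplanes.
\end{lemma}

\begin{proof}
Otherwise, in suitable coordinates, $P=(1:0:\ldots:0)$ and $Q=(0:1:0:\ldots:0)$ are star points with tangent hyperplane $X_N=0$. Then $F=X_NA+H(X_2,\ldots,X_{N-1})$ with $A\in V_{d-1}$, and $X$ is singular at any zero of $A$ on the line $\langle P,Q\rangle$.
\end{proof}

\begin{notation}\label{not polar}
For a vector $v$, put $D_v=\sum_i v_i\,\partial/\partial X_i$. Euler's formula reads $(D_vs)(v)=k\,s(v)$ for $s\in V_k$. If $P$ is a star point, then the nonzero linear form
\[
\ell_p(v)=(D_vF)(p)
\]
is an equation of $T_P(X)$. By \eqref{eq cone}, the polar $D_pF$ vanishes on $T_P(X)$. So there is a unique $G_p\in V_{d-2}$ with
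\begin{equation}\label{eq polar}
D_pF=\ell_p\,G_p.
\end{equation}
\end{notation}

\begin{lemma}\label{lem pair}
Let $P$ and $Q$ be star points of $X$.
\begin{enumerate}
\item[(i)] One has $G_p(p)=d-1$.
\item[(ii)] If $T_P(X)\neq T_Q(X)$, then $G_p(q)G_q(p)=1$ or $G_p(q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $D_v$ to \eqref{eq polar} gives
\begin{equation}\label{eq second}
D_pD_vF=\ell_p(v)\,G_p+\ell_p\,D_vG_p.
\end{equation}
Evaluate this at $p$. By Euler's formula and $\ell_p(p)=0$, we get $(d-1)\ell_p(v)=\ell_p(v)G_p(p)$ for all $v$. This proves (i).

Evaluating \eqref{eq polar} at $q$, and then exchanging $p$ and $q$, we find
\[
\ell_q(p)=\ell_p(q)\,G_p(q),\qquad \ell_p(q)=\ell_q(p)\,G_q(p).
\]
So either $G_p(q)G_q(p)=1$, or $\ell_p(q)=\ell_q(p)=0$. In the second case, \eqref{eq second} gives
\[
\ell_p\,D_qG_p=D_pD_qF=\ell_q\,D_pG_q.
\]
Since $\ell_p$ and $\ell_q$ are not proportional, $\ell_q$ divides $D_qG_p$. As $\ell_q(q)=0$, it follows that $0=(D_qG_p)(q)=(d-2)G_p(q)$. This proves (ii).
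\end{proof}

\begin{theorem}\label{theo finite}
The set of star points of a smooth hypersurface $X\subset\PP^N$ of degree $d\geq 3$ is finite. It has at most
\[
B(N,d)=\binom{N+d-2}{N}\left[\binom{N+2d-4}{N}+1\right]
\]
elements.
\end{theorem}

\begin{proof}
Let $P_1,\ldots,P_n$ be different star points. Their tangent hyperplanes are different by Lemma \ref{lem distinct}. Define functions of $(x,G)\in\CC^{N+1}\times V_{d-2}$ by
\[
\Phi_i(x,G)=G_{p_i}(x)^2\,G(p_i)-G_{p_i}(x).
\]
By Lemma \ref{lem pair}, the value $\Phi_i(p_j,G_{p_j})$ is $0$ for $j\neq i$ and $(d-1)^3-(d-1)\neq 0$ for $j=i$; this is relation \eqref{eq key}. Hence $\Phi_1,\ldots,\Phi_n$ are linearly independent. They lie in the space $(V_{2d-4}\otimes V_{d-2}^{\ast})\oplus V_{d-2}$, whose dimension is $B(N,d)$.
\end{proof}

\begin{example}
Let $F=X_0^d+\ldots+X_N^d$ with $N\geq 3$, and let $\xi^d=-1$. For the star point given by $p=(1,\xi,0,\ldots,0)$, one finds
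\[
G_p=\frac{X_0^{d-1}-Y^{d-1}}{X_0-Y},\qquad\text{where } Y=\xi^{-1}X_1,
\]
so that indeed $G_p(p)=d-1$. If $q=(1,\omega\xi,0,\ldots,0)$ with $\omega^d=1$ and $\omega\neq 1$, then $G_p(q)=-\omega^{-1}$ and $G_q(p)=-\omega$. If $q=(0,0,1,\xi,0,\ldots,0)$, then $G_p(q)=0$. So both cases of Lemma \ref{lem pair}(ii) occur.
\end{example}

\begin{remark}
The bound is not meant to be sharp. For instance, $B(3,3)=44$, while the maximum for smooth cubic surfaces is $18$ (see \cite[Section 2]{CC1}). On the other hand, the proofs in this section hold word for word over any algebraically closed field in which $d(d-1)(d-2)\neq 0$.
\end{remark}

\section{Star points on singular hypersurfaces}\label{section singular}

A singular hypersurface may have infinitely many star points. Apart from the bound, the next statement is due to Cools and Coppens \cite[Section 2]{CC2}, who obtain it by analysing how the components of $X\cap T_P(X)$ move with $P$.

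\begin{corollary}\label{cor singular}
Let $X=Z(F)\subset\PP^N$ be a reduced irreducible hypersurface of degree $d\geq 3$. At most $B(N,d)$ hyperplanes are tangent to $X$ at a star point. For each such hyperplane $\Pi$, the vertices of the cone $X\cap\Pi$ form a linear space $\Lambda$, and the star points with tangent hyperplane $\Pi$ are the points of $\Lambda$ at which $X$ is smooth. In particular, the closure of the set of star points is a union of at most $B(N,d)$ linear spaces.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{theo finite} applies to any star points $P_1,\ldots,P_n$ with different tangent hyperplanes. This gives the first claim. The vectors $p\in\Pi$ satisfying \eqref{eq cone} for $h=F|_\Pi$ form a vector space $\Lambda$. A star point with tangent hyperplane $\Pi$ lies in $\Lambda$ by definition. Conversely, each $P\in\Lambda$ is a singular point of $X\cap\Pi$. If $X$ is smooth at $P$, this forces $T_P(X)=\Pi$, and so $P$ is a star point.
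\end{proof}

\begin{thebibliography}{9}

\bibitem{CC1} F. Cools and M. Coppens, \textit{Star points on smooth hypersurfaces}, J. Algebra \textbf{323} (2010), 261--286; arXiv:0903.2005 (whose numbering we follow).

\bibitem{CC2} F. Cools and M. Coppens, \textit{Singular hypersurfaces possessing infinitely many star points}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3413--3422; arXiv:0909.1727.

\bibitem{CS} I. Coskun and J. Starr, \textit{Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. (2009), no.~24, 4626--4641.

\bibitem{DD} I. Dolgachev and A. Duncan, \textit{Automorphisms of cubic surfaces in positive characteristic}, arXiv:1712.01167.

\bibitem{Koo} T. H. Koornwinder, \textit{A note on the absolute bound for systems of lines}, Indag. Math. \textbf{38} (1976), 152--153.

\end{thebibliography}

\end{document}
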